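\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bernoulli property of the pure phases for lattice ferromagnets with a continuous symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ferromagnetic spin $O(N)$ model on $\Zd$ with summable couplings. For the XY, Heisenberg and $O(4)$ models, we prove that the plus state is isomorphic to a Bernoulli shift in every dimension and at every temperature. This includes the ordered phase, where the symmetry is broken and correlations are not summable. It extends the Ornstein--Weiss theorem on the Ising model to these systems.

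For arbitrary $N$, we obtain the same conclusion at every temperature in any non-zero magnetic field. Both proofs approximate the state, in specific Wasserstein distance, by fields made of independent boxes. The case $N\geq5$ in zero field is left open.
\end{abstract}

\section{Introduction}

A stationary random field is \emph{Bernoulli} when an invertible measurable map, commuting with translations, turns it into a field of independent variables. Ornstein and Weiss discovered that this property survives the phase transition of the \emph{Ising model}: the plus state is Bernoulli at all temperatures, see \cite{Ada,HJL}. This is not a general feature of pure states, since there are Markov random fields with the Kolmogorov property that are not Bernoulli \cite{Hof}.

In this paper we address the same question for ferromagnets with a \emph{continuous symmetry}. Their spins carry no order preserved by the interaction, and their ordered phase is \emph{massless}. Thus neither the monotone coupling used for Ising spins nor exponential mixing is directly available.

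\subsection{General setting}
Fix $d\geq1$ and $N\geq1$. A spin is a unit vector $\sigma_x=(\sigma_x^1,\dots,\sigma_x^N)$ of $\R^N$, with uniform a priori law $\omega$. The formal energy is
\[
-\sum_{\{x,y\}\subset\Zd}J_{xy}\,\sigma_x\cdot\sigma_y-h\sum_{x\in\Zd}\sigma_x^1,\qquad h\geq0.
\]
Throughout, the couplings are translation-invariant and satisfy
\begin{equation}\label{eq:J}
J_{xy}=J_{yx}\geq0,\qquad J_{xx}=0,\qquad \|J\|:=\sum_yJ_{0y}<\infty.
\end{equation}
The inverse temperature is absorbed in $J$ and $h$, and no smallness is assumed. The \emph{plus state} $\mu^+$ is the infinite-volume limit with all boundary spins equal to the first basis vector $e_1$.

\subsection{Summary of the results}

\paragraph{Zero field.}
For $N\in\{2,3,4\}$, the plus state is a factor of an i.i.d.\ field, and is isomorphic to the Bernoulli shift of infinite entropy (Theorem \ref{th:zero}). It remains a factor of an i.i.d.\ field when the couplings are modulated by positive random site weights which are themselves such a factor (Proposition \ref{prop:relative}).

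\paragraph{Non-zero field.}
For every $N\geq2$ and $h>0$, any stationary Gibbs measure is Bernoulli (Theorem \ref{th:field}). The main step is a transport-entropy inequality for the transverse spins, whose constants depend neither on the volume nor on the couplings (Proposition \ref{prop:transport}).

\paragraph{Comments on our results.}
At high temperature the Bernoulli property is classical. We know of no earlier proof of it in the ordered phase of any of these models, even at very low temperature. Our factor maps are only measurable, and we do not study their range. We do not settle the zero-field case for $N\geq5$, see Section \ref{sec:open}.

\subsection{Discussion of the model and examples}
The cases $N=2$ and $N=3$ are the XY and Heisenberg models, and $N=4$ is the $SU(2)$ principal chiral model. For nearest-neighbor couplings, $d\geq3$ and low temperature, the symmetry is broken \cite{FSS}. Theorem \ref{th:zero} covers this phase and its rotated copies, as well as the critical point, the Kosterlitz--Thouless phase and long-range models.

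For the nearest-neighbor XY model, the ergodic Gibbs measures are rotations of $\mu^+$ outside a countable set of temperatures \cite{FP}. Outside this set, they are therefore all Bernoulli.

\subsection{Overview of the proofs}
Factors of i.i.d.\ fields form a closed set for the specific Wasserstein distance. It is thus enough to couple the state with a product of independent boxes, at a small cost per site.

In zero field, we split each spin into a longitudinal and a transverse block, with at most two components each. The lengths of the longitudinal blocks form a monotone system, and can be approximated by boxes. Given these lengths, the two blocks are independent ferromagnets in a random environment. The first one is in its plus state, which allows an induction on $N$. The second one is in its \emph{free} state, which in general need not even be ergodic. The key point is that this block cannot be magnetized: otherwise, at no cost in specific free energy, we could produce a magnetization longer than the maximal one. It follows that its free and plus states agree, and the induction closes.

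In a field, the Lee--Yang theorem bounds the covariance of the transverse spins under all their linear tilts. Stochastic localization then converts a relative entropy of surface order into a small transport cost.

\subsection{Connection with the literature}

\paragraph{Bernoulli property of Gibbs measures.}
The closest results are those on the Ising, Potts and random-cluster models \cite{Ada,HJL}. Finitary codings are studied in \cite{BS}, and \cite{Aus} relates the Bernoulli property of unique equilibrium measures to the differentiability of the pressure. Our approximation criterion is a conditional form of Shields' almost block independence \cite{Shi}.

\paragraph{Correlation inequalities.}
The splitting of three- and four-component spins into blocks governed by Ginibre's inequalities \cite{Gin} is due to Dunlop \cite{Dun} and to Kunz, Pfister and Vuillermot \cite{KPV}. The FKG property of the lengths appears in \cite{Cha,CC}, see also \cite[App.~B]{GM}. We claim no novelty for it. Lemma \ref{lem:freeplus} is an inhomogeneous relative of the uniqueness theorems for plane rotators in \cite{BFL,MMP}.

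\paragraph{Zeros and stochastic localization.}
The Lee--Yang theorem for all $N$ was recently proved by Liu \cite{Liu} and Sun \cite{Sun}, and we need Sun's anisotropic version. Deducing covariance bounds from zero-free regions is an idea from \cite{AASV,CLV}. Stochastic localization is due to Eldan \cite{Eld}. It was used to construct factors of i.i.d.\ in \cite{NSZ}, and to sample in Wasserstein distance in \cite{EMS}.

\section{Setting and preliminaries}

\subsection{Spin measures in an environment}
Let $\La_n:=\{-n,\dots,n\}^d$. For finite $\La$, set $\partial(\La):=\sum_{x\in\La,\,y\notin\La}J_{xy}$. By \eqref{eq:J}, we have $\partial(\La_n)=o(|\La_n|)$.

An \emph{environment} is an element $a\in[0,1]^{\Zd}$. It is \emph{positive} if all $a_x>0$. For a boundary condition $\eta$, let $\mu^\eta_{\La,a,h}$ be the probability measure whose density with respect to $\omega^{\otimes\La}$ is proportional to
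\[
\exp\Big(\sum_{\{x,y\}\subset\La}J_{xy}a_xa_y\,\sigma_x\cdot\sigma_y+\sum_{x\in\La,\,y\notin\La}J_{xy}a_xa_y\,\sigma_x\cdot\eta_y+h\sum_{x\in\La}a_x\sigma^1_x\Big).
\]
The superscript $+$ stands for $\eta\equiv e_1$, and the superscript $\fr$ (free) means that the second sum is removed. Partition functions are denoted by $Z$, with the same indices. We drop $h$ when it is $0$, and $a$ when $a\equiv1$. When the number of components is $k$ rather than $N$, we write for instance $\mu^{+,k}_{\La,a}$. For all $\eta$,
\begin{equation}\label{eq:surface}
e^{-2\partial(\La)}\mu^\fr_{\La,a,h}\leq\mu^\eta_{\La,a,h}\leq e^{2\partial(\La)}\mu^\fr_{\La,a,h}.
\end{equation}

A \emph{Gibbs measure} has the $\mu^\eta_{\La,a,h}$ as conditional laws, so its marginal in $\La$ also satisfies \eqref{eq:surface}. These kernels are continuous in $\eta$. Hence infinite-volume limits of plus or free measures are Gibbs measures.

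\subsection{Correlation inequalities}
We write $\preceq$ for stochastic domination, which is equivalent to the existence of a monotone coupling. We use the FKG inequality in the following form \cite{Pre}. Let $f,\hat f$ be positive continuous probability densities with respect to a product measure on $[0,1]^\La$. If $\log f$ has non-negative off-diagonal second derivatives in the interior and $\hat f/f$ is non-decreasing, then $f\preceq\hat f$.

\paragraph{One or two components.}
For $N\in\{1,2\}$, describe the spins by angles $\theta_x$, with $\theta_x\in\{0,\pi\}$ if $N=1$. Consider a weight
\[
\exp\Big(\sum K_{xy}\cos(\theta_x-\theta_y)+\sum g_x\cos\theta_x\Big),\qquad K,g\geq0.
\]
\emph{Ginibre's inequalities} \cite{Gin} state that, for every integer vector $m$, the mean of $\cos(m\cdot\theta)$ is non-negative and non-decreasing in each $K_{xy}$ and $g_x$. The mean of $\sin(m\cdot\theta)$ vanishes by symmetry.

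\begin{lemma}\label{lem:limits}
Let $N\in\{1,2\}$. As $\La\uparrow\Zd$, the measures $\mu^+_{\La,a,h}$ and $\mu^\fr_{\La,a}$ have limits $\mu^+_{a,h}$ and $\mu^\fr_a$. Moreover, let $\La^n\uparrow\Zd$. If $a^n\downarrow a$ pointwise, then $\mu^+_{\La^n,a^n}\to\mu^+_a$. If $a^n\uparrow a$, then $\mu^\fr_{\La^n,a^n}\to\mu^\fr_a$.
\end{lemma}
\begin{proof}
Let $\chi=\cos(m\cdot\theta)$. Sending $g_y\to\infty$ pins $\sigma_y$ to $e_1$. Therefore $\mu^+_{\La,a,h}(\chi)$ is non-increasing in $\La$, while $\mu^\fr_{\La,a}(\chi)$ is non-decreasing in $\La$. This gives the limits. Both quantities are non-decreasing in $a$. If $a^n\downarrow a$, then for fixed $\La$ and large $n$,
\[
\mu^+_a(\chi)\leq\mu^+_{\La^n,a^n}(\chi)\leq\mu^+_{\La,a^n}(\chi).
\]
Let $n\to\infty$, then $\La\uparrow\Zd$. The free case is the same, with reversed inequalities.
\end{proof}

\paragraph{The Ising case.}
For $N=1$ we also use the following standard facts, see \cite[Chaps.~3 and 6]{FV}. We have $\mu^\eta_{\La,a,h}\preceq\mu^+_{\La,a,h}$, and every Gibbs measure lies between the minus state and the plus state. The Gibbs measure is unique if these two states have the same one-site means. In that case $\mu^\eta_{\La_n,a,h}$ converges to it uniformly in $\eta$. Finally, by the GHS inequality \cite{GHS}, the map $h\mapsto\mu^\fr_{\La,a,h}(\sigma_x)$ is concave on $[0,\infty)$.

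\subsection{Factors and the specific Wasserstein distance}
All random fields below take values in a compact metric space. A stationary field is \emph{FIID} if it is a measurable, translation-equivariant function of i.i.d.\ uniform variables $(U_x)_{x\in\Zd}$.

For $D$ finite, let $\W_D^2(P,P')$ be the infimum of $\E\sum_{x\in D}\operatorname{dist}(X_x,X'_x)^2$ over couplings of $P$ and $P'$. For stationary laws, the \emph{specific Wasserstein distance} is defined by
\[
\W^2(P,P'):=\lim_{n\to\infty}|\La_n|^{-1}\W^2_{\La_n}(P,P').
\]
The limit exists by superadditivity, see \cite{GNS}, or \cite[Sec.~2.4]{HL} for lattice spins. On a finite set with the discrete metric, $\W^2$ is Ornstein's distance $\bar d$.

We rely on the following results of Ornstein theory for $\Zd$-actions \cite{KW,OW}.
\begin{enumerate}
\item[(O1)] A factor of a Bernoulli shift is Bernoulli. Two Bernoulli shifts of equal, possibly infinite, entropy are isomorphic.
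\item[(O2)] On a fixed finite alphabet, a $\bar d$-limit of Bernoulli fields is Bernoulli.
\item[(O3)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\item[(O4)] (Rokhlin's lemma.) For any cube $Q$ and $\epsilon>0$, there is an FIID set $\mathcal Z\subset\Zd$ such that the cubes $Q+z$, $z\in\mathcal Z$, are disjoint and cover the origin with probability at least $1-\epsilon$.
\end{enumerate}

\begin{lemma}\label{lem:closed}
If $P$ is stationary, the $P_j$ are FIID and $\W(P,P_j)\to0$, then $P$ is FIID.
\end{lemma}
\begin{proof}
Let $X$ have law $P$. Take a finite partition $\alpha$ of the alphabet whose cell boundaries are negligible for the law of $X_0$. Let $G_\delta$ be the set of points at distance less than $\delta$ from a cell other than their own. The fields obtained from $P$ and $P_j$ by applying $\alpha$ at each site are at $\bar d$-distance at most
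\[
\delta^{-2}\W^2(P,P_j)+P(X_0\in G_\delta).
\]
Let $j\to\infty$, then $\delta\to0$. By (O1) and (O2), the field $(\alpha(X_x))_x$ is Bernoulli. Apply (O3) to a refining sequence of such partitions with mesh tending to $0$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $N\geq2$ and $a\equiv1$. A stationary Gibbs measure which is FIID is isomorphic to $(U_x)_{x\in\Zd}$.
\end{lemma}
\begin{proof}
Cut the sphere into $p$ cells of equal measure. Given all other spins, $\sigma_0$ falls in any given cell with probability at most $e^{2\|J\|+2h}/p$. So the entropy is at least $\log p-2\|J\|-2h$ for every $p$, and is infinite. We conclude by (O1).
\end{proof}

\subsection{Approximation by independent boxes}
Let $(\xi,X)$ be a stationary pair, and let $P_\xi$ be the conditional law of $X$ given $\xi$. A \emph{box kernel} assigns to each cube $Q$ a law $P_{Q,\xi}$ for a configuration in $Q$, measurably in $\xi$ and equivariantly under translations.

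\begin{proposition}\label{prop:boxes}
Assume that $\xi$ is FIID, and that we are given a box kernel with the following property. For each $\epsilon>0$ there is a cube $Q$ such that, for all disjoint translates $Q_1,\dots,Q_p$ of $Q$, with union $D$,
\begin{equation}\label{eq:boxes}
\E\,\W_D^2\Big(P_\xi,\bigotimes_{i}P_{Q_i,\xi}\Big)\leq\epsilon|D|.
\end{equation}
Then $(\xi,X)$ is FIID.
\end{proposition}
\begin{proof}
Take $\mathcal Z$ as in (O4), independent of $(\xi,X)$. For $z\in\mathcal Z$, fill the tile $Q+z$ with a sample of $P_{Q+z,\xi}$, using a new uniform variable attached to $z$. Put a fixed symbol at the uncovered sites. This defines a field $\hat X$ such that $(\xi,\hat X)$ is FIID.

Given $(\mathcal Z,\xi)$, couple $X$ and $\hat X$ optimally on the union of the tiles contained in $\La_n$. Optimal couplings can be chosen measurably \cite[Cor.~5.22]{Vil}. The expected number of remaining sites in $\La_n$ is at most $\epsilon|\La_n|+o(|\La_n|)$. Hence the laws of $(\xi,X)$ and $(\xi,\hat X)$ satisfy $\W^2\leq C\epsilon$, where $C$ depends only on the diameter of the alphabet. Lemma \ref{lem:closed} applies.
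\end{proof}

\begin{lemma}[Monotone case]\label{lem:monotone}
Assume that $\xi$ is FIID, that $X$ takes values in $[-1,1]$, and that a box kernel satisfies:
\begin{enumerate}
\item for disjoint cubes $Q_i$, the marginal of $P_\xi$ on their union is dominated by $\bigotimes_iP_{Q_i,\xi}$;
\item the mean $P_{Q,\xi}(X_x)$ decreases to $P_\xi(X_x)$ as $Q\uparrow\Zd$.
\end{enumerate}
Then $(\xi,X)$ is FIID.
\end{lemma}
\begin{proof}
Under a monotone coupling, $(\hat X_x-X_x)^2\leq2(\hat X_x-X_x)$. Set
\[
\delta_j:=\E\big[P_{\La_j,\xi}(X_0)-P_\xi(X_0)\big],
\]
which tends to $0$. By stationarity, the expected cost of each tile is at most
\[
2\delta_j|Q|+4\,\#\{x\in Q:x+\La_j\not\subset Q\}.
\]
Choosing $j$ large, then $Q$ large, gives \eqref{eq:boxes}.
\end{proof}

We say that $a$ is \emph{read from} $\xi$ if $a_x$ is a fixed measurable function of $\xi_x$.

\begin{lemma}[Ising spins]\label{lem:ising}
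Let $N=1$ and $h\geq0$. Let $\xi$ be FIID and let $a$ be read from $\xi$. If $\sigma$ has conditional law $\mu^+_{a,h}$ given $\xi$, then $(\xi,\sigma)$ is FIID.
\end{lemma}
\begin{proof}
Use the box kernel $\mu^+_{Q,a,h}$. Given any spins outside $Q_i$, the law in $Q_i$ is dominated by $\mu^+_{Q_i,a,h}$. Sampling the cubes one after the other gives the first condition of Lemma \ref{lem:monotone}. The second one was shown in the proof of Lemma \ref{lem:limits}.
\end{proof}

\section{The plus state in zero field}

\subsection{The main result}
\begin{theorem}\label{th:zero}
Let $d\geq1$, $N\in\{2,3,4\}$ and $h=0$, and assume \eqref{eq:J}. The measures $\mu^+_{\La_n}$ converge to a stationary Gibbs measure $\mu^+$. This measure is FIID, and the action of $\Zd$ on it is isomorphic to the Bernoulli shift of infinite entropy.
\end{theorem}

In this section we write $N=k+l$, with $(k,l)=(1,1)$, $(2,1)$ or $(2,2)$, and
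\[
\sigma_x=(r_xs_x,\;q_xs'_x),\qquad r_x\in[0,1],\qquad q_x:=\sqrt{1-r_x^2},
\]
where $s_x\in\R^k$ and $s'_x\in\R^l$ are unit vectors. Under $\omega$, the variables $r_x,s_x,s_x'$ are independent and the last two are uniform. We call $r$ the \emph{amplitude}. Products such as $ar$ are taken site by site.

Under $\mu^+_{\La,a,h}$, we set $r=1$ outside $\La$. Given $r$, the fields $s$ and $s'$ are then independent, with laws $\mu^{+,k}_{\La,ar,h}$ and $\mu^{\fr,l}_{\La,aq}$. The law $\rho^+_{\La,a,h}$ of $r$ has a density, with respect to a product measure, proportional to
\[
f_\La(r):=Z^{+,k}_{\La,ar,h}\,Z^{\fr,l}_{\La,aq}.
\]
We denote by $\rho^\fr_{\La,a}$ the law of $r$ under $\mu^\fr_{\La,a}$.

\subsection{Monotonicity of the amplitude}
\begin{lemma}\label{lem:dom}
For every partition $(\La^i)_i$ of a finite set $\La$, we have $\rho^+_{\La,a,h}\preceq\bigotimes_i\rho^+_{\La^i,a,h}$. Moreover, $\rho^\fr_{\La,a}\preceq\rho^+_{\La,a}$.
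\end{lemma}
\begin{proof}
For an environment $b$ and $x\in\La$, set
\begin{align*}
u_x(\La,b)&:=\partial_{b_x}\log Z^{+,k}_{\La,b,h}=\mu^{+,k}_{\La,b,h}\Big(\sum_{y\in\La}J_{xy}b_y\,s_x\cdot s_y+\Big(h+\sum_{y\notin\La}J_{xy}b_y\Big)s^1_x\Big),\\
v_x(\La,b)&:=\partial_{b_x}\log Z^{\fr,l}_{\La,b}=\mu^{\fr,l}_{\La,b}\Big(\sum_{y\in\La}J_{xy}b_y\,s'_x\cdot s'_y\Big).
\end{align*}
By Ginibre's inequalities, both are non-decreasing in $b$. We have
\begin{equation}\label{eq:deriv}
\partial_{r_x}\log f_\La=a_x\,u_x(\La,ar)-a_x\frac{r_x}{q_x}\,v_x(\La,aq).
\end{equation}
This is non-decreasing in $r_y$ for $y\neq x$, so the FKG inequality applies to $f_\La$.

Let $x\in\La^i$. In the first term of \eqref{eq:deriv}, raise $r_y$ to $1$ and pin $s_y$ to $e_1$ for all $y\in\La\setminus\La^i$. In the second term, lower $q_y$ to $0$ at the same sites. These operations increase $u_x$ and decrease $v_x$, and they turn \eqref{eq:deriv} into $\partial_{r_x}\log f_{\La^i}$. Hence $\prod_if_{\La^i}/f_\La$ is non-decreasing, which gives the first claim.

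The density of $\rho^\fr_{\La,a}$ satisfies \eqref{eq:deriv} with $u_x$ replaced by its free version. The latter is smaller, and is also non-decreasing in $b$. The second claim follows in the same way.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $a$ be any environment.
\begin{enumerate}
\item As $\La\uparrow\Zd$, the laws $\rho^+_{\La,a}$ decrease stochastically to a limit $\rho^+_a$.
\item The measures $\mu^+_{\La,a}$ converge to a limit $\mu^+_a$, which depends equivariantly on $a$. Under $\mu_a^+$, the amplitude has law $\rho^+_a$, and the conditional law of $(s,s')$ given $r$ is $\mu^{+,k}_{ar}\otimes\mu^{\fr,l}_{aq}$.
\item For $h\geq0$, the mean $\mu^+_{\La,a,h}(\sigma^1_x)$ is non-increasing in $\La\ni x$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\La\subset\La'$, apply Lemma \ref{lem:dom} to the partition $\{\La,\La'\setminus\La\}$. With our convention outside the volume, we get $\rho^+_{\La',a,h}\preceq\rho^+_{\La,a,h}$ on $[0,1]^{\Zd}$. This proves the first item.

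Along any sequence $\La^n\uparrow\Zd$, we can thus couple the amplitudes so that $r^n\downarrow r$ and $q^n\uparrow q$ almost surely. By Lemma \ref{lem:limits}, the conditional laws of $(s,s')$ converge to the announced product. The limit does not depend on the sequence, hence it is equivariant.

Finally, $\mu^+_{\La,a,h}(\sigma_x^1)$ is the mean under $\rho^+_{\La,a,h}$ of $r_x\,\mu^{+,k}_{\La,ar,h}(s_x^1)$. This function is non-decreasing in $r$ and non-increasing in $\La$, which gives the third item.
\end{proof}

By \eqref{eq:surface}, we have $0<r_x<1$ almost surely under $\rho_a^+$. So $ar$ and $aq$ are positive whenever $a$ is.

\subsection{Absence of transverse magnetization}
\begin{proposition}\label{prop:transverse}
Let $a$ be a stationary, positive random environment, and let $r$ have conditional law $\rho^+_a$. Almost surely, the plus state $\mu^{+,l}_{aq}$ has zero magnetization at every site.
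\end{proposition}
\begin{proof}
\emph{Step 1. A competitor.}
Given $a$, let $\nu_a$ be the law of $\sigma=(rs,qs')$, where $r$ has law $\rho^+_a$ and $(s,s')$ has conditional law $\mu^{+,k}_{ar}\otimes\mu^{+,l}_{aq}$. Compared to $\mu^+_a$, only the state of the second block has changed. By stationarity and symmetry, for every $x$,
\[
\E\big[a_x\,\nu_a(\sigma_x)\big]=m\,e_1+m'e_{k+1},
\]
where
\[
m:=\E\big[a_0\,\mu^+_a(\sigma_0^1)\big],\qquad m':=\E\big[a_0q_0\,\mu^{+,l}_{aq}(s_0'^{\,1})\big].
\]
Both numbers are non-negative. Since $a_0q_0>0$, it suffices to prove that $m'=0$.

Apply \eqref{eq:surface} to the two blocks, and then to the law of $r$. Under $\mu^\fr_{\La,a}$, the two blocks are conditionally independent and free. So the marginal of $\nu_a$ in $\La$ satisfies
\begin{equation}\label{eq:competitor}
\nu_a|_\La\leq e^{6\partial(\La)}\mu^\fr_{\La,a}.
\end{equation}

\emph{Step 2. Comparison of free energies.}
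Write $m\,e_1+m'e_{k+1}=\bar m\,e$, with $|e|=1$ and $\bar m=\sqrt{m^2+m'^2}$. Let $M:=\sum_{x\in\La}a_x\sigma_x$ and $h>0$. We have
\begin{align*}
h\,\nu_a(e\cdot M)&\leq6\partial(\La)+\log\mu^\fr_{\La,a}\big(\exp(h\,e\cdot M)\big)\\
&=6\partial(\La)+\log\mu^\fr_{\La,a}\big(\exp(hM^1)\big)\\
&\leq8\partial(\La)+\log\mu^+_{\La,a}\big(\exp(hM^1)\big)\\
&\leq8\partial(\La)+h\,\mu^+_{\La,a,h}(M^1).
\end{align*}
We used, in this order, Jensen's inequality with \eqref{eq:competitor}, the rotation invariance of the free measure, the bound \eqref{eq:surface}, and the convexity in $h$ of the logarithmic Laplace transform.

\emph{Step 3. Conclusion.}
Take $\La=\La_n$, average over $a$, and divide by $h|\La_n|$. Fix $j$. At the sites $x$ such that $x+\La_j\subset\La_n$, the third item of Proposition \ref{prop:structure} lets us replace $\La_n$ by $x+\La_j$. The other sites form a vanishing fraction of $\La_n$. Letting $n\to\infty$, we find
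\[
\bar m\leq\E\big[a_0\,\mu^+_{\La_j,a,h}(\sigma_0^1)\big].
\]
Now let $h\to0$, then $j\to\infty$. We get $\bar m\leq m$, that is, $m'=0$.
\end{proof}

\subsection{Free and plus states without magnetization}
\begin{lemma}\label{lem:freeplus}
Let $N\in\{1,2\}$, and let $b$ be a positive environment such that $\mu^+_b(\sigma_x^1)=0$ for all $x$. Then $\mu^\fr_b=\mu^+_b$.
\end{lemma}
\begin{proof}
For $N=1$, the plus and minus states have the same one-site means, so the Gibbs measure is unique. Let $N=2$. Then $r_x=|\sigma_x^1|$, $q_x=|\sigma_x^2|$, and $s,s'$ are signs.

\emph{Step 1. The second moment of the amplitude.}
Use the coordinates $w^\pm:=(\sigma^1\pm\sigma^2)/\sqrt2$. Under $\mu^+_{\La,b}$, given all the absolute values $|w^\pm_y|$, the signs of $w^+$ and of $w^-$ are two independent Ising ferromagnets in non-negative fields. The conditional means of $w_x^+$ and $w_x^-$ therefore lie in $[0,1]$. It follows that
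\[
0\leq\mu^+_{\La,b}(w_x^+w_x^-)\leq\mu^+_{\La,b}(w_x^+)=\frac1{\sqrt2}\,\mu^+_{\La,b}(\sigma_x^1).
\]
Since $w_x^+w_x^-=r_x^2-\frac12$, letting $\La\uparrow\Zd$ gives $\mu^+_b(r_x^2)=\frac12$.

\emph{Step 2. The amplitudes have the same law.}
By Lemma \ref{lem:dom}, the law of $r$ under $\mu^\fr_b$ is dominated by $\rho^+_b$. By rotation invariance, $\mu^\fr_b(r_x^2)=\frac12$ as well. A monotone coupling of the two laws must then be the identity, so they are equal. The free state is invariant under the exchange of the two coordinates. Hence $q$ and $r$ have the same law under $\rho^+_b$.

\emph{Step 3. The signs.}
By Proposition \ref{prop:structure}, the non-negative quantity $r_x\,\mu^{+,1}_{br}(s_x)$ has mean $\mu^+_b(\sigma_x^1)=0$. So the Ising model in the environment $br$ has a unique Gibbs measure, for $\rho^+_b$-almost every $r$. By Step 2, the same is true for $bq$.

Both $\mu^\fr_b$ and $\mu^+_b$ are Gibbs measures. Under either of them, given $r$ and the signs outside $\La_n$, the signs in $\La_n$ follow the product of the two Ising kernels. These kernels converge uniformly in the boundary condition. The conditional law of $(s,s')$ given $r$ is thus the same under both measures.
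\end{proof}

\subsection{Induction on the number of components: proof of Theorem \ref{th:zero}}
\begin{proposition}\label{prop:relative}
Let $N\in\{1,2,3,4\}$. Let $\xi$ be FIID and let $a$ be a positive environment read from $\xi$. If $\sigma$ has conditional law $\mu^+_a$ given $\xi$, then $(\xi,\sigma)$ is FIID.
\end{proposition}
\begin{proof}
The case $N=1$ is Lemma \ref{lem:ising}. Let $N\geq2$, and assume the result for fewer components.

\emph{Step 1. The amplitude.}
Use the box kernel $\rho^+_{Q,a}$. For disjoint cubes with union $D$, Proposition \ref{prop:structure} and Lemma \ref{lem:dom} give
\[
\rho^+_a|_D\preceq\rho^+_{D,a}\preceq\bigotimes_i\rho^+_{Q_i,a}.
\]
The one-site means decrease to those of $\rho^+_a$. By Lemma \ref{lem:monotone}, the pair $(\xi,r)$ is FIID.

\emph{Step 2. The longitudinal block.}
Given $(\xi,r)$, the field $s$ has law $\mu^{+,k}_{ar}$. The environment $ar$ is positive and read from $(\xi,r)$. By induction, $(\xi,r,s)$ is FIID.

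\emph{Step 3. The transverse block.}
Given $(\xi,r,s)$, the field $s'$ has law $\mu^{\fr,l}_{aq}$. By Proposition \ref{prop:transverse} and Lemma \ref{lem:freeplus}, this law is almost surely equal to $\mu^{+,l}_{aq}$. By induction again, $(\xi,r,s,s')$ is FIID, and so is $(\xi,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
Convergence and stationarity follow from Proposition \ref{prop:structure}. Apply Proposition \ref{prop:relative} with $\xi$ constant and $a\equiv1$, and then Lemma \ref{lem:entropy}.
\end{proof}

\section{Any number of components in a non-zero field}

\begin{theorem}\label{th:field}
Let $d\geq1$, $N\geq2$ and $h>0$, and assume \eqref{eq:J}. Every stationary Gibbs measure is FIID, and is isomorphic to the Bernoulli shift of infinite entropy.
\end{theorem}

We now write $\sigma_x=(\sigma_x^1,u_x)$, with $u_x\in\R^{N-1}$. Let $V$ be a finite set carrying arbitrary symmetric couplings $J_{xy}\geq0$. Let $\pi$ be the law of $u=(u_x)_{x\in V}$ under the free measure in the field $h$. For $t\geq0$ and $y\in(\R^{N-1})^V$, define the probability measure
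\[
\pi_{t,y}(\dd u)\propto\exp\Big(y\cdot u-\frac t2|u|^2\Big)\pi(\dd u).
\]

\subsection{Covariance of the transverse spins}
\begin{theorem}[{Sun \cite[Cor.~1]{Sun}}]\label{th:LY}
Let $J^{(1)},\dots,J^{(N)}$ be real symmetric matrices indexed by $V$. Assume that $J^{(1)}_{xx'}\geq|J^{(\alpha)}_{xx'}|$ for all $\alpha\geq2$ and all $x,x'$, including $x=x'$. Then
\[
Z(g):=\int\exp\Big(\frac12\sum_{\alpha,x,x'}J^{(\alpha)}_{xx'}\sigma_x^\alpha\sigma_{x'}^\alpha+\sum_xg_x\cdot\sigma_x\Big)\,\omega^{\otimes V}(\dd\sigma)
\]
does not vanish on the set $\mathcal D$ of fields $g_x=(g_x^1,g_x^\perp)\in\mathbb C\times\mathbb C^{N-1}$ such that $\Re g_x^1>|\Im g_x^\perp|$ for all $x$.
\end{theorem}

\begin{lemma}\label{lem:cov}
For all $t\geq0$ and all $y$, the covariance matrix $C$ of $\pi_{t,y}$ satisfies $\|C\|_{\mathrm{op}}\leq6/h$.
\end{lemma}
\begin{proof}
Take $J^{(1)}=J+t\,\mathrm{Id}$ and $J^{(\alpha)}=J$ for $\alpha\geq2$. Since $|u_x|^2=1-(\sigma_x^1)^2$, the measure $\pi_{t,y}$ is the law of $u$ for these couplings, in the real field $\bar g_x:=(h,y_x)$.

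Fix a site $x$ and a unit vector $e\in\R^{N-1}$. Let $\kappa$ be the field equal to $(1,ie)$ at $x$ and to $0$ elsewhere. If $g\in\mathcal D$ and $\Re\zeta\geq0$, then $g+\zeta\kappa\in\mathcal D$. The entire function $\zeta\mapsto Z(g+\zeta\kappa)$ thus has no zero with $\Re\zeta\geq0$. It is $O(e^{|\zeta|})$, because $|\sigma_x^1+ie\cdot u_x|\leq1$. By Lemma \ref{lem:entire}, the holomorphic function
\[
\Phi:=2+\frac{\partial_\kappa Z}{Z}
\]
has non-negative real part on $\mathcal D$. Note that $\Re\Phi(\bar g)\leq3$.

Let $w\in(\R^{N-1})^V$ with $\max_{x'}|w_{x'}|\leq1$. The function $z\mapsto\Phi(\bar g+z(0,w))$ is holomorphic on $\{|z|<h\}$, with non-negative real part. By Carath\'eodory's inequality, its derivative at $0$ has modulus at most $2\Re\Phi(\bar g)/h\leq6/h$. This derivative equals
\[
\Cov(\sigma_x^1,w\cdot u)+i\Cov(e\cdot u_x,w\cdot u).
\]
Taking imaginary parts gives $\max_x|(Cw)_x|\leq6/h$. Applying this to eigenvectors of the symmetric matrix $C$ proves the lemma.
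\end{proof}

\subsection{A transport-entropy inequality}
\begin{proposition}\label{prop:transport}
For every probability measure $\nu$ with finite relative entropy $H(\nu|\pi)$, and every $T>0$,
\[
\W_V(\nu,\pi)\leq2\sqrt{\frac{(N-1)|V|}{T}}+e^{6T/h}\sqrt{\frac{2H(\nu|\pi)}{T}}.
\]
\end{proposition}
\begin{proof}
Let $u$ have law $\nu$, and let $Y_t:=tu+B_t$, where $B$ is an independent standard Brownian motion. Set $n_t:=\E[u\mid Y_s,\,s\leq t]$. By the innovation theorem \cite[Chap.~7]{LS}, we have $\dd Y_t=n_t\,\dd t+\dd W_t$, where $W$ is a Brownian motion in the filtration of $Y$.

Let $m_t(y)$ be the mean of $\pi_{t,y}$. Its Jacobian in $y$ is the covariance matrix, so $m_t$ is $6/h$-Lipschitz by Lemma \ref{lem:cov}. Let $Y'$ be the strong solution of
\[
\dd Y'_t=m_t(Y'_t)\,\dd t+\dd W_t,\qquad Y_0'=0.
\]
If $u'$ has law $\pi$ and is independent of $B$, then $\pi_{t,y}$ is its conditional law given the path $(su'+B_s)_{s\leq t}$ ending at $y$. By the innovation theorem and uniqueness in law, $Y'$ has the law of $(tu'+B_t)_t$.

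All the drifts are bounded. Girsanov's formula and the data processing inequality give
\[
\frac12\,\E\int_0^T|n_t-m_t(Y_t)|^2\,\dd t=H\big(\operatorname{law}(Y_{[0,T]})\,\big|\operatorname{law}(Y'_{[0,T]})\big)\leq H(\nu|\pi).
\]
By Gr\"onwall's lemma,
\[
|Y_T-Y_T'|\leq e^{6T/h}\int_0^T|n_t-m_t(Y_t)|\,\dd t.
\]
Hence $\E|Y_T-Y'_T|^2\leq2Te^{12T/h}H(\nu|\pi)$. The laws of $Y_T/T$ and $Y_T'/T$ are within distance $\sqrt{(N-1)|V|/T}$ of $\nu$ and $\pi$ respectively. The triangle inequality concludes.
\end{proof}

\subsection{Proof of Theorem \ref{th:field}}
Let $\mu$ be a stationary Gibbs measure.

\emph{Step 1. The transverse spins.}
Let $Q_1,\dots,Q_p$ be disjoint translates of a cube $Q$, with union $D$. Deleting all the bonds that leave one of these cubes changes the energy in $D$ by at most $p\,\partial(Q)$. Therefore
\[
\mu|_D\leq e^{2p\,\partial(Q)}\bigotimes_i\mu^\fr_{Q_i,h}.
\]
The product on the right is a free ferromagnet on $D$. Let $\pi$ be its transverse marginal, and let $\nu$ be that of $\mu|_D$. Then $H(\nu|\pi)\leq2|D|\,\partial(Q)/|Q|$, and Proposition \ref{prop:transport} yields
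\[
\frac{\W_D(\nu,\pi)}{\sqrt{|D|}}\leq2\sqrt{\frac{N-1}T}+2e^{6T/h}\sqrt{\frac{\partial(Q)}{T|Q|}}.
\]
Taking $T$ large, then $Q$ large, we obtain \eqref{eq:boxes} with $\xi$ constant. So $u$ is FIID.

\emph{Step 2. The signs.}
Write $\sigma_x^1=c_x\varepsilon_x$, with $c_x:=\sqrt{1-|u_x|^2}$ and $\varepsilon_x=\pm1$. The environment $c$ is stationary, almost surely positive, and read from $u$. Given $u$, the law of $\varepsilon$ is a Gibbs measure of the Ising model with environment $c$ and field $h$. We claim that this Gibbs measure is almost surely unique.

Let $M:=\sum_{x\in\La}c_x\varepsilon_x$, and let $\psi(h')$ be its mean under $\mu^{\fr,1}_{\La,c,h'}$. The function $\psi$ is concave on $[0,\infty)$ and vanishes at $0$. So for $h'\geq h/2$, the variance of $M$ satisfies
\[
\psi'(h')\leq\frac{\psi(h')}{h'}\leq\frac{2|\La|}h.
\]
By Jensen's inequality and \eqref{eq:surface}, any Gibbs measure $\gamma$ satisfies, for $|\lambda|\leq h/2$,
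\[
\lambda\,\gamma(M)\leq2\partial(\La)+\log\mu^{\fr,1}_{\La,c,h}(e^{\lambda M})\leq2\partial(\La)+\lambda\psi(h)+\frac{\lambda^2|\La|}h.
\]
Apply this to the plus state $\gamma^+$ with $\lambda>0$, and to the minus state $\gamma^-$ with $-\lambda$. Adding the two inequalities gives
\[
\gamma^+(M)-\gamma^-(M)\leq\frac{4\partial(\La)}\lambda+\frac{2\lambda|\La|}h.
\]
Take $\La=\La_n$, average over $c$ and divide by $|\La_n|$. Letting $n\to\infty$, then $\lambda\to0$, we get
\[
\E\big[c_0\big(\gamma^+(\varepsilon_0)-\gamma^-(\varepsilon_0)\big)\big]\leq0.
\]
The integrand is non-negative and $c_0>0$, so the claim follows by stationarity.

\emph{Step 3. Conclusion.}
Given $u$, the field $\varepsilon$ thus has law $\mu^{+,1}_{c,h}$. By Lemma \ref{lem:ising}, the pair $(u,\varepsilon)$ is FIID, and so is $\sigma$. Lemma \ref{lem:entropy} gives the isomorphism. \qed

\section{The remaining case}\label{sec:open}
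We expect Theorem \ref{th:zero} to hold for all $N$, but neither argument reaches $N\geq5$.
\begin{enumerate}
\item Any splitting of such a spin in two has a block with at least three components. Lemma \ref{lem:dom} would then require Griffiths' second inequality for that block, which to our knowledge is open.
\item By Lemma \ref{lem:closed} and Theorem \ref{th:field}, it would suffice to show that the states in a field converge to the plus state in specific Wasserstein distance as $h\downarrow0$. The factor $e^{6T/h}$ in Proposition \ref{prop:transport} grows too fast to give this.
\end{enumerate}

\appendix
\section{Entire functions without zeros in a half-plane}
\begin{lemma}\label{lem:entire}
Let $F$ be an entire function with $|F(\zeta)|\leq Ae^{|\zeta|}$, and with no zero in $\{\Re\zeta\geq0\}$. Then $\Re\big(F'(0)/F(0)\big)\geq-2$.
\end{lemma}
\begin{proof}
Choose $R$ such that $F$ has no zero of modulus $R$. Differentiating the Poisson--Jensen formula at the origin gives
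\[
\Re\frac{F'(0)}{F(0)}=\frac1{\pi R}\int_0^{2\pi}\log|F(Re^{i\varphi})|\cos\varphi\,\dd\varphi+\sum_{|z|<R}(-\Re z)\Big(\frac1{|z|^2}-\frac1{R^2}\Big),
\]
where the sum runs over the zeros of $F$, with multiplicity. This sum is non-negative. The function $\phi(\varphi):=\log A+R-\log|F(Re^{i\varphi})|$ is non-negative, and by Jensen's formula its mean is at most $\log A+R-\log|F(0)|$. The first term equals $-(\pi R)^{-1}\int_0^{2\pi}\phi\cos\varphi\,\dd\varphi$, which is therefore at least $-2-O(1/R)$. Let $R\to\infty$.
\end{proof}

\end{document}
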